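# A short proof that exponential hairs are nowhere analytic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cui, Huang and Wang recently proved that, for $0<\lambda<1/e$, no hair of $\lambda e^z$ is analytic, except for the preimages of the real hair. We give a short self-contained proof whose only tool is the maximum principle. The argument makes no use of the attracting basin, so it works unchanged for every complex $\lambda\neq0$.

## 1. Introduction

Let $f(z)=\lambda e^z$ with $\lambda\in\mathbb C\setminus\{0\}$. An *analytic arc* is the image of a non-constant real-analytic map $\phi:[0,1]\to\mathbb C$.

For $0<\lambda<1/e$, Devaney and Krych [3] showed that the Julia set $J(f)$ is an uncountable union of disjoint curves tending to $\infty$, called *hairs*. One hair is $[\beta,\infty)$, where $\beta>1$ is the real repelling fixed point. A hair is *trivial* if it is an iterated preimage of this one, that is, if some iterate of $f$ maps it into $[\beta,\infty)$. Viana [7] proved that hairs are $C^\infty$ away from their endpoints and asked whether they are analytic. The best previous result is the following.

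**Theorem A** (Cui, Huang and Wang [2]). *If $0<\lambda<1/e$, then no non-trivial hair contains an analytic arc. In particular, no non-trivial hair is analytic.*

We give a simpler proof of a more general statement.

**Theorem B.** *Let $\lambda\in\mathbb C\setminus\{0\}$, let $\beta>1$ be any number, and put $H=\{z:\operatorname{Re}z\ge\beta\}$. Let $X$ be a connected set with $f^n(X)\subset H$ for all $n\ge0$. If $X$ contains an analytic arc, then $\lambda$ is real and positive, and $f^n(X)\subset\mathbb R$ for all large $n$.*

*Theorem B implies Theorem A.* Let $\beta$ be the real repelling fixed point. If $\operatorname{Re}z<\beta$, then $|f(z)|<\beta$. So the iterates are uniformly bounded, hence normal, on $\mathbb C\setminus H$. Thus $f^n(J(f))\subset J(f)\subset H$, and every hair $X$ satisfies the hypothesis of Theorem B. If $X$ contains an analytic arc, then $f^n(X)\subset H\cap\mathbb R=[\beta,\infty)$ for large $n$. ∎

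### What is borrowed and what is new

The proof in [2] is the only earlier one I know of. From it I take the idea of extending $\operatorname{Im}(f^n\circ\phi)$ holomorphically and playing its near-constancy on an interval against an iterated-exponential bound on a complex neighbourhood. The induction in Step 2 below is a variant of [2, Lemma 3.2].

In [2], the near-constancy is carried *off* the hair, to two mirror-image points that both lie in the attracting basin. The new idea here is to carry it *along* the arc, from points with fast orbits to one point with a slower orbit. This shows directly that the slower orbit approaches the real axis. The proof is simpler in the following ways.

* **No global dynamics is needed.** The proof in [2] uses the description of the Fatou set as an attracting basin and the density of that basin, which it takes from [5]. We use neither.
* **No structure theory of hairs is needed.** We do not use their smoothness or the ordering of their points by speed of escape.
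* **There is one comparison sequence.** It replaces the three orbits $f^n(\xi)$, $f^n(\eta)$, $f^n(M)$ of [2] and the asymptotic comparisons between them.
* **No harmonic measure is needed.** In place of the two-constants theorem quoted in [2], we use a special case that follows in a few lines from the maximum principle.

The extension to all $\lambda$ also appears to be new. Section 4 uses it to answer Viana's question for the whole exponential family, which is how the question is stated in [1, Question 7.19].

## 2. Smallness spreads along an interval

The following special case of the two-constants theorem is proved by the classical device of multiplying a function on a square by a rotated copy of itself.

**Lemma.** *Let $U\subset\mathbb C$ be an open set containing $[0,1]$, and let $0<b<1$. There is $\omega>0$ such that every holomorphic function $g$ on $U$ with $|g|\le1$ satisfies*
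$$|g(0)|\le\max_{[b,1]}|g|^{\omega}.$$

*Proof.* Let $\delta=b/k$, where the integer $k$ is so large that $b+e^\pi\delta\le1$ and $U$ contains the closed $e^\pi\delta$-neighbourhood of $[0,1]$. Put $m(t)=\max_{[t,1]}|g|$. For $\delta\le t\le b$ and $0<h\le\delta$, consider
$$G(w)=g(t-he^{w})\,g(t-he^{iw})\qquad\text{on the square }|\operatorname{Re}w|,\,|\operatorname{Im}w|\le\pi .$$
At each boundary point, one of $e^w$ and $e^{iw}$ is real and negative, so one of the two factors is a value of $g$ on $[t,1]$. The maximum principle gives $|g(t-h)|^2=|G(0)|\le m(t)$. Since also $m(t)^2\le m(t)$, we get $m(t-\delta)^2\le m(t)$. Applying this $k$ times proves the lemma with $\omega=2^{-k}$. ∎

## 3. Proof of Theorem B

Write $\operatorname{Arg}$ and $\operatorname{Log}$ for the principal branches. The number $\operatorname{Im}f^n(z)+\operatorname{Arg}\lambda$ is an argument of $f^{n+1}(z)$. Since $X$ is connected and $\operatorname{Arg}$ is continuous on $H$, there are constants $c_n\in-\operatorname{Arg}\lambda+2\pi\mathbb Z$ such that
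$$\operatorname{Im}f^n=c_n+\operatorname{Arg}f^{n+1}\qquad\text{on }X. \tag{1}$$
In particular, $f^n(X)$ lies in the strip $|\operatorname{Im}z-c_n|<\pi/2$.

Let $\phi:[0,1]\to X$ be non-constant and real-analytic. On $[0,1]$, write
$$z_n=f^n\circ\phi=x_n+iy_n,\qquad \theta_n=y_n-c_n=\operatorname{Arg}z_{n+1}.$$

**Step 1. Normalisation.** By (1), $z_n-\operatorname{Log}z_{n+1}$ is constant. Also $|\operatorname{Log}'|\le1/\beta$ on the convex set $H$. So the diameter of $z_n([0,1])$ grows by a factor of at least $\beta$ at each step. These arcs lie in horizontal strips of height $\pi$, so $\max x_n-\min x_n\to\infty$.

Replace $X$ and $\phi$ by $f^N(X)$ and $f^N\circ\phi$, with $N$ large. Restrict $\phi$ to the interval between a minimum point and a maximum point of its real part, and reparametrise affinely. With $r_0:=\max x_0-3$, we may thus assume that
$$1<x_0(0)\le r_0,\qquad x_0(1)=r_0+3,\qquad |\lambda|e^r>r+3\ \text{ for all }r\ge r_0 .$$
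Define $r_{n+1}=|\lambda|e^{r_n}$, so that $r_{n+1}>r_n+3>4$.

Choose $b\in(0,1)$ with $x_0\ge r_0+2$ on $[b,1]$. Choose an open set $U\supset[0,1]$, symmetric about $\mathbb R$, to which $\phi$ extends holomorphically with $\operatorname{Re}\phi<r_1$. Then every $z_n$ extends to $U$. Since $\operatorname{Re}z\le r_n$ implies $|f(z)|\le r_{n+1}$, we have
$$|z_n(0)|\le r_n,\qquad |z_n|\le r_{n+1}\ \text{ on }U\qquad(n\ge1). \tag{2}$$
The first bound and (1) give
$$|c_n|\le r_n+\tfrac{\pi}{2}\le r_{n+1},\qquad |y_n|\le r_n+\pi\le2r_n\ \text{ on }[0,1]\qquad(n\ge1). \tag{3}$$

**Step 2. $\theta_n$ is very small on $[b,1]$.** We claim that $x_n\ge(n+1)r_n+2$ on $[b,1]$. This holds for $n=0$. If it holds for $n$, then
$$|z_{n+1}|=|\lambda|e^{x_n}\ge e^{nr_n+2}\,r_{n+1}. \tag{4}$$
By (3) and $r_n>1$, it follows that
$$x_{n+1}\ge|z_{n+1}|-|y_{n+1}|\ge(e^{n+2}-2)\,r_{n+1}\ge(n+3)\,r_{n+1}\ge(n+2)\,r_{n+1}+2,$$
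which proves the claim. So (4) holds for all $n$, and with (3) it gives
$$|\theta_n|\le\frac\pi2|\sin\theta_n|=\frac\pi2\,\frac{|y_{n+1}|}{|z_{n+1}|}\le e^{-nr_n}\qquad\text{on }[b,1]. \tag{5}$$

**Step 3. Hence $\theta_n$ is very small at $0$.** For $n\ge1$, the formula
$$\theta_n(\zeta)=\frac{z_n(\zeta)-\overline{z_n(\bar\zeta)}}{2i}-c_n$$
extends $\theta_n$ holomorphically to $U$, and $|\theta_n|\le2r_{n+1}$ there by (2) and (3). Apply the Lemma to $g=\theta_n/(2r_{n+1})$. By (5), $|\theta_n(0)|\le2r_{n+1}e^{-\omega nr_n}$, where $\omega>0$ does not depend on $n$. Therefore
$$|y_{n+1}(0)|=|z_{n+1}(0)|\,|\sin\theta_n(0)|\le r_{n+1}|\theta_n(0)|\le2|\lambda|^2e^{(2-\omega n)r_n}\longrightarrow0 .$$
Thus both $y_n(0)$ and $\theta_n(0)$ tend to $0$, and so does their difference $c_n$.

**Conclusion.** Since $c_n\in-\operatorname{Arg}\lambda+2\pi\mathbb Z$, it follows that $\lambda>0$ and that $c_n=0$ for all $n\ge n_0$, say. For $z\in X$ and $n\ge n_0$, (1) now gives
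$$\frac\pi2>|\operatorname{Im}f^{n+1}(z)|=\operatorname{Re}f^{n+1}(z)\cdot|\tan\operatorname{Im}f^n(z)|\ge\beta\,|\operatorname{Im}f^n(z)| .$$
A bounded non-negative sequence that grows by a factor of at least $\beta>1$ at each step is zero. Hence $f^n(X)\subset\mathbb R$ for $n\ge n_0$. ∎

This completes the proofs of Theorems A and B.

## 4. The whole exponential family

For every $\lambda\ne0$, the escaping set $I(f)=\{z:f^n(z)\to\infty\}$ consists of hairs, also called dynamic rays, together with some of their endpoints [6]. The following corollary shows that they are nowhere analytic, apart from the obvious exceptions.

**Corollary.** *Let $\lambda\in\mathbb C\setminus\{0\}$. If $I(f)$ contains an analytic arc, then $\lambda$ is real and positive, and some iterate of $f$ maps the arc into $\mathbb R$.*

*Proof.* Let $\phi$ parametrise the arc. On $I(f)$ we have $\operatorname{Re}f^n=\log|f^{n+1}/\lambda|\to+\infty$ pointwise. So the closed sets
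$$E_N=\{t\in[0,1]:\operatorname{Re}f^n(\phi(t))\ge2\text{ for all }n\ge N\}$$
cover $[0,1]$. By Baire's theorem, some $E_N$ contains a non-degenerate closed interval $T$. The map $f^N\circ\phi$ is non-constant on $T$, by the identity theorem and the local injectivity of $f$.

Apply Theorem B to $X=f^N(\phi(T))$ with $\beta=2$. It shows that $\lambda>0$ and that, for large $n$, the real-analytic function $\operatorname{Im}(f^n\circ\phi)$ vanishes on $T$. This function therefore vanishes on $[0,1]$. ∎

For example, the invariant hair of $e^z$ in the strip $\pi<\operatorname{Im}z<3\pi$ contains no analytic arc. This disproves the conjecture, recorded in [4, §1], that the hairs of $e^z$ are real-analytic.
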